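# The inductive Alperin–McKay condition for Sylow subgroups in type A: a proof by congruences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabanes and Späth proved that the simple groups $\mathrm{PSL}_n(q)$ and $\mathrm{PSU}_n(q)$ satisfy the inductive Alperin–McKay condition with respect to their Sylow subgroups. We give a short proof from the same starting point, their verification of the inductive McKay condition. All the required equalities of blocks follow from one congruence between character values. That congruence holds because Lusztig restriction to the centralizer of a Sylow torus agrees modulo $\ell$ with ordinary restriction.

## 1. Introduction

**Theorem.** *Let $S$ be a simple group $\mathrm{PSL}_n(q)$ or $\mathrm{PSU}_n(q)$, and let $\ell$ be any prime. Then the inductive AM-condition of [Sp13, Definition 7.2] holds for $S$ with respect to its Sylow $\ell$-subgroups.*

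**Previous work.** The theorem is due to Cabanes and Späth [CS15], who derived it from their work [CS17] on the inductive McKay condition. Brough and Späth [BS] adapted the criterion of [CS15] to further blocks, reusing its proof. Ruhstorfer [Ru1] treated all blocks of type A for $\ell\ge5$ by reducing to unipotent blocks. The prime $2$ is treated for all simple groups in [BR, Ru2]. These later results cover more blocks and need more machinery. To my knowledge, [CS15] is the simplest existing proof for all primes.

**What is new.** The statement is not new, but the proof is. It has two ingredients.

- Proposition 2 is an elementary criterion. It suffices to compare normalized character values modulo $\ell$ on the centralizer of a Sylow subgroup, and only inside a normal subgroup with abelian quotient.
- Proposition 4 is a congruence for Lusztig restriction. It gives this comparison directly in every group between $\mathrm{SL}_n$ and $\mathrm{GL}_n$.

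They replace the following parts of the original proof.

| Step | In [CS15] | Here |
|---|---|---|
| Matching blocks of $\mathrm{GL}_n$ | Block theory of reductive groups | Proposition 4, Lemma 5 |
| Descent to subgroups containing $\mathrm{SL}_n$ | Harris–Knörr theorem and stability of blocks | No separate step |
| Field and graph automorphisms | Dade's ramification group, with results of Murai and Koshitani–Späth | Lemma 1 |
| $\ell\mid q$; $\mathrm{PSL}_2$ at $2$; $\mathrm{PSL}_3$, $\mathrm{PSU}_3$ at $3$; exceptional multipliers at $2,3$ | Four separate treatments, including the inductive Dade condition and computer calculations | Corollary 6 |

Like [CS15], we quote the results of [CS17], which are stated in Section 5 and do not involve blocks. For eleven small pairs $(S,\ell)$ with Sylow subgroups of prime order, we quote the cyclic defect theorem [KS], which [CS15] also uses. Apart from this, the only block theory needed is the definition of block induction and the multiplicativity of the Brauer homomorphism.

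The idea of grading a centralizer algebra, used in Lemma 1, comes from Dade [Da]. Applying the character formula at $\ell$-singular elements goes back to Fong and Srinivasan [FS]. Steps 1 and 2 of Section 5 are Späth's construction [Sp12], rewritten with ordinary characters.

## 2. The inductive conditions

Fix a maximal ideal containing $\ell$ in the ring of algebraic integers. Let $k$ be its residue field, and write $\equiv$ for congruence modulo this ideal. Every generalized character $f$ of a finite group satisfies
$$f(x)\equiv f(x_{\ell'}).\tag{1}$$
If $\theta$ is a character of degree prime to $\ell$, let $\theta^\natural(x)\in k$ be the reduction of $\theta(x)/\theta(1)$. Extend $\theta^\natural$ linearly to the group algebra over $k$. For irreducible $\theta$, its restriction to the centre of that algebra is the central character of the block $\mathrm{bl}(\theta)$.

We also use a standard fact.

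**(T)** If $G$ is perfect with Sylow $\ell$-subgroup $P$, then $P\cap Z(G)\le [P,P]$, by transfer. Hence an automorphism of $G$ of $\ell'$-order that centralizes $PZ(G)/Z(G)$ centralizes $P$.

Let $S$ be a non-abelian simple group. We assume $\ell\mid|S|$, since otherwise the condition is empty. Let $G$ be the universal covering group of $S$, and identify $\mathrm{Aut}(G)$ with $\mathrm{Aut}(S)$. Let $P\in\mathrm{Syl}_\ell(G)$ and $\Gamma=\mathrm{Aut}(G)_P$; subscripts denote stabilizers.

Both inductive conditions ask for a $\Gamma$-stable subgroup $M$ with $N_G(P)\le M<G$ and a $\Gamma$-equivariant bijection
$$\Omega:\mathrm{Irr}_{\ell'}(G)\to\mathrm{Irr}_{\ell'}(M).$$
They then impose requirements on each pair $(\chi,\psi)$ with $\psi=\Omega(\chi)$.

**Definition.** A *model* for $(\chi,\psi)$ is a triple $(A,\alpha,\beta)$ such that:

- $A$ is a finite group with $G\trianglelefteq A$, inducing exactly $\mathrm{Aut}(G)_\chi$ on $G$;
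- $\alpha$ extends $\chi$ to $A$, and $\beta$ extends $\psi$ to $H=MN_A(P)$;
- on $C_A(G)$, both $\alpha$ and $\beta$ are multiples of the same linear character.

The *inductive McKay condition* provides a model for every pair. Indeed, in its usual form ([Na, Chapter 10], [CS24, §1.3]) it gives projective representations of $G\rtimes\Gamma_\chi$ and $M\rtimes\Gamma_\chi$ associated with $\chi$ and $\psi$. They have the same factor set and the same scalars on the centralizer of $G$. Rescale both so that the factor set has finite order, and let $A$ be the central extension it defines.

The *inductive AM-condition with respect to $P$* requires the following, where bars on subgroups of $G$ denote images modulo $Z(G)\cap\ker\chi$.

- **(AM1)** $\chi$ and $\psi$ lie over the same character of $Z(G)$, and $\mathrm{bl}(\psi)^G=\mathrm{bl}(\chi)$.
- **(AM2)** There is a group $\bar A\trianglerighteq\bar G$ with $C_{\bar A}(\bar G)=Z(\bar A)$ and $\bar A/Z(\bar A)\cong\mathrm{Aut}(G)_\chi$. There are extensions $\alpha$ of $\chi$ to $\bar A$ and $\beta$ of $\psi$ to $\bar H=\bar MN_{\bar A}(\bar P)$ that lie over the same character of $Z(\bar A)$.
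- **(AM3)** $\mathrm{bl}(\beta_{\bar H\cap J})^J=\mathrm{bl}(\alpha_J)$ whenever $\bar G\le J\le\bar A$.

This is the wording of [CS15, Definition 2.1]. We will also verify the original wording of [Sp13] directly.

## 3. Blocks from a congruence

**Lemma 1.** *Let $G\trianglelefteq A$ be arbitrary finite groups and $P\in\mathrm{Syl}_\ell(G)$. Let $N_G(P)\le M\le G$, with $M$ normalized by $N_A(P)$. Put $H=MN_A(P)$ and $C=C_A(P)$. Let $\alpha\in\mathrm{Irr}_{\ell'}(A)$ and $\beta\in\mathrm{Irr}_{\ell'}(H)$ restrict irreducibly to $G$ and $M$ respectively.*

*(a) If $\alpha^\natural=\beta^\natural$ on $C$, then $\mathrm{bl}(\beta_{H\cap J})^J=\mathrm{bl}(\alpha_J)$ for all $G\le J\le A$.*

*(b) Suppose $G\le K\trianglelefteq A$, with $A/K$ abelian, and $\alpha^\natural=\beta^\natural$ on $C\cap K$. Then $(\mu\alpha)^\natural=\beta^\natural$ on $C$ for some $\mu\in\mathrm{Irr}(A/K)$.*

*Proof.* Let $\mathrm{Br}:(kA)^P\to kC$ be the Brauer homomorphism, which deletes all terms outside $C$. Non-trivial $P$-orbits have length divisible by $\ell$, so
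$$\alpha^\natural=\alpha^\natural\circ\mathrm{Br}\ \text{ on }(kA)^P,\qquad \beta^\natural=\beta^\natural\circ\mathrm{Br}\ \text{ on }(kH)^P.\tag{2}$$

(a) Write $\mathcal K^+$ for the sum of the elements of a set $\mathcal K$. For a conjugacy class $\mathcal K$ of $J$, (2) gives
$$\alpha^\natural(\mathcal K^+)=\alpha^\natural((\mathcal K\cap C)^+)=\beta^\natural((\mathcal K\cap C)^+)=\beta^\natural((\mathcal K\cap H)^+).$$
By the definition of block induction, this is the assertion.

(b) Put $\mathcal Z=(kC)^{N_G(P)}$. If $x\in C$, Sylow's theorem in $C_G(x)$ gives $x^G\cap C=x^{N_G(P)}$. Hence $\mathrm{Br}$ maps $(kA)^G$ onto $\mathcal Z$.

By Schur's lemma, $G$-orbit sums act as scalars in a representation affording $\alpha$. So $\alpha^\natural$ is multiplicative on $(kA)^G$, and by (2) it is an algebra homomorphism on $\mathcal Z$. The same argument in $H$ shows this for $\beta^\natural$.

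The algebra $\mathcal Z$ is graded by $A/K$, and the two homomorphisms agree in degree $1$. Let $h=|A:K|$. For homogeneous $u$, the element $u^h$ has degree $1$, so $\alpha^\natural(u)^h=\beta^\natural(u)^h$. Thus $\alpha^\natural(u)$ and $\beta^\natural(u)$ vanish together. When they do not vanish, put
$$\rho(u)=\beta^\natural(u)/\alpha^\natural(u).$$
The degrees of such elements $u$ form a subgroup $I\le A/K$. If two of them, $u$ and $u'$, have the same degree, then $\rho(u')\rho(u)^{h-1}=1=\rho(u)^h$. So $\rho$ depends only on the degree, and defines a homomorphism $I\to k^\times$.

Extend this homomorphism to the abelian group $A/K$, and lift it to a complex linear character $\mu$. Then $(\mu\alpha)^\natural=\beta^\natural$ on $\mathcal Z$. Both functions are constant on the $N_G(P)$-orbits in $C$, and these orbits have length prime to $\ell$. So the functions agree on $C$. ∎

Return to the notation of Section 2. Call a model *good* if there is $K\trianglelefteq A$ such that
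$$GC_A(G)\le K,\qquad A/K\text{ is abelian},\qquad \alpha^\natural=\beta^\natural\text{ on }C_K(P).$$

**Proposition 2.** *If every pair $(\chi,\Omega(\chi))$ has a good model, then the inductive AM-condition holds with respect to $P$.*

*Proof.* Replace $\alpha$ by the character $\mu\alpha$ of Lemma 1(b). This is still a model, and now $\alpha^\natural=\beta^\natural$ on $C_A(P)$. Since $Z(G)\le C_A(G)$, Lemma 1(a) with $J=G$ gives (AM1).

If $x\in A$ centralizes $PZ(G)/Z(G)$, then $x\in N_A(P)$, and $x_{\ell'}$ centralizes $P$ by (T). So (1) gives
$$\alpha^\natural(x)=\beta^\natural(x)\quad\text{whenever $x$ centralizes }PZ(G)/Z(G).\tag{3}$$

Let $Z_0$ be the kernel of the common linear character of $C_A(G)$, and put $\bar A=A/Z_0$. Then $Z_0\cap G=Z(G)\cap\ker\chi$. The image of $C_A(G)$ is central, since that linear character is $A$-invariant. It equals $C_{\bar A}(\bar G)$, since $\mathrm{Aut}(G)=\mathrm{Aut}(S)$. Also $N_A(P)$ maps onto $N_{\bar A}(\bar P)$, since $P$ is characteristic in $P(Z_0\cap G)$. This proves (AM2). By (3), Lemma 1(a) applies in $\bar A$ and proves (AM3).

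For the wording of [Sp13, 7.2], choose a set-theoretic section $\mathrm{Aut}(G)_\chi\to A$ that sends $1$ to $1$ and inner automorphisms into $G$. Compose it with representations affording $\alpha$ and $\beta$. This gives the required projective representations $\mathcal P$ of $\mathrm{Aut}(G)_\chi$ and $\mathcal P'$ of $(M/Z(G))\Gamma_\chi$. Their factor sets agree, because both come from the common linear character of $C_A(G)$. The remaining requirement is
$$|G:M|\,\psi(1)\operatorname{tr}\mathcal P(x)\equiv\chi(1)\operatorname{tr}\mathcal P'(x)$$
for $\ell$-regular $x$ centralizing $PZ(G)/Z(G)$. This is (3), since $|G:M|\equiv1$. ∎

## 4. Lusztig restriction modulo $\ell$

Let $q$ be a power of the prime $p$, let $v=\pm q$, and let $n\ge2$. Put $\mathbf X=\mathrm{GL}_n(\overline{\mathbb F}_p)$, with Frobenius map $F$ such that $X=\mathbf X^F=\mathrm{GL}_n(v)$. Put $G_0=\mathrm{SL}_n(v)$. As usual, negative $v$ denotes the unitary groups.

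In this section $\ell\ne p$ divides $|G_0|$. Put $\ell_0=\ell$ if $\ell$ is odd, and $\ell_0=4$ if $\ell=2$. Let $d$ and $e$ be the orders of $q$ and $v$ modulo $\ell_0$. Let $\mathbf T$ be a Sylow $\Phi_d$-torus of $\mathbf X$ [BM], and put $\mathbf L=C_{\mathbf X}(\mathbf T)$. Writing $n=ew+r$ with $0\le r<e$, we have $w\ge1$ and
$$L=\mathbf L^F\cong\mathrm{GL}_1(v^e)^w\times\mathrm{GL}_r(v).$$
An element $t$ of a factor $\mathrm{GL}_1(v^e)=\{t\in\overline{\mathbb F}_p^\times:t^{v^e}=t\}$ has eigenvalues $t,t^v,\dots,t^{v^{e-1}}$ on the corresponding $e$-dimensional summand.

Put $Z_L=Z(\mathbf L)^F$, and let $Q$ be the Sylow $\ell$-subgroup of $Z_L\cap G_0$.

**Lemma 3.** *We have $X=G_0Z_L$ and $C_{\mathbf X}(Q)=\mathbf L$.*

*Proof.* On one factor $\mathrm{GL}_1(v^e)$ the determinant is $t\mapsto t^{(v^e-1)/(v-1)}$, which maps onto $\det X$. This gives the first claim.

Let $\zeta\in\overline{\mathbb F}_p^\times$ have order $\ell_0$. If $e>1$, the element $\zeta$ of any one factor has determinant $1$, and its $e$ eigenvalues on that summand are distinct and different from $1$. These $w$ elements of $Q$ have common centralizer $\mathbf L$.

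If $e=1$, then $\mathbf L$ is a maximal torus. In an eigenbasis, $Q$ contains all permutations of $\mathrm{diag}(\zeta,\zeta^{-1},1,\dots,1)$. Since $\zeta\neq\zeta^{-1}$, their common centralizer is $\mathbf L$. ∎

We recall some standard properties of Lusztig restriction ${}^*R$ [DM, Chapters 11 and 12]. It is transitive and preserves generalized characters. In $X$ and its Levi subgroups, all class functions are linear combinations of Deligne–Lusztig characters [DM, §15.4], so ${}^*R$ does not depend on a choice of parabolic subgroup.

Let $\mathbf L''\le\mathbf L'$ be $F$-stable Levi subgroups of $\mathbf X$, and let $x\in L''$ have semisimple part $x_s$. The character formula [DM, 12.2] gives:

- **(R1)** $({}^*R^{L'}_{L''}f)(x)$ is a linear combination of values of $f$ at elements with semisimple part $x_s$.
- **(R2)** It equals $f(x)$ if $C_{\mathbf L'}(x_s)\le\mathbf L''$.

**Proposition 4.** *Let $G_0\le J\le X$ and $m=|X:J|$. Let $\theta$ be a character of $J$, and put $\phi=\mathrm{Ind}_J^X\theta$. Then for every $x\in L\cap J$, the number $\frac1m({}^*R^X_L\phi)(x)$ is an algebraic integer, and*
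$$\tfrac1m({}^*R^X_L\phi)(x)\equiv\theta(x).$$

*Proof.* List the elements of $Q$ as $z_1,\dots,z_a$. Put $\mathbf L_0=\mathbf X$ and $\mathbf L_i=C_{\mathbf L_{i-1}}(z_i)$. These are $F$-stable Levi subgroups, and $\mathbf L_a=\mathbf L$ by Lemma 3. Put
$$\phi_i={}^*R^X_{L_i}\phi,\qquad f_i=\tfrac1m(\phi_i)_{L\cap J}.$$

We first show that each $f_i$ is a generalized character. The function $\phi$ vanishes outside $J$, and by (R1) so does $\phi_i$. Hence $(\phi_i)_L$ is fixed under multiplication by $\mathrm{Irr}(X/J)$. This group acts freely on $\mathrm{Irr}(L)$, because its $m$ elements have distinct restrictions to the central subgroup $Z_L$. So $(\phi_i)_L$ is an integral combination of orbit sums, each of which restricts to $L\cap J$ as $m$ times a character.

Now let $x\in L\cap J$ be $\ell$-regular. Then $z_i$ is a power of the semisimple part of $z_ix$. By (1) and (R2),
$$f_{i-1}(x)\equiv f_{i-1}(z_ix)=f_i(z_ix)\equiv f_i(x).$$
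By (1) again, $f_a\equiv f_0$ on all of $L\cap J$. Finally $f_0=\theta_{L\cap J}$, by the induction formula with coset representatives taken in $Z_L$. ∎

## 5. The generic case

Let $S=\mathrm{PSL}_n(v)$ be simple, taking $v=q$ if $n=2$. Regard $\mathrm{PSL}_2(4)$ as $\mathrm{PSL}_2(5)$, and $\mathrm{PSL}_3(2)$ as $\mathrm{PSL}_2(7)$. Then the universal covering group $G$ equals $G_0$, except for the six groups
$$\mathrm{PSL}_2(9),\ \mathrm{PSL}_3(4),\ \mathrm{PSL}_4(2),\ \mathrm{PSU}_4(2),\ \mathrm{PSU}_4(3),\ \mathrm{PSU}_6(2);\tag{4}$$
see [MT, Table 24.3].

In this section we assume that $S$ is not in (4) and that $\ell\ne p$. We also exclude the case where $n=\ell\in\{2,3\}$ and $\ell\mid v-1$.

Let $E$ be the abelian group generated by the standard field automorphism and, if $n\ge3$, the graph automorphism. Then $XE=X\rtimes E$ induces $\mathrm{Aut}(G)$, and $C_{XE}(G)=Z(X)$. Put
$$M=N_G(\mathbf T),\qquad Y=N_X(\mathbf T),\qquad B=N_{GE}(\mathbf T),\qquad \Delta=X/G.$$
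Sylow $\Phi_d$-tori are $G$-conjugate, so $Y/M\cong\Delta$, $B/M\cong E$ and $YB/M\cong\Delta\rtimes E$.

By [Ma, Theorems 5.14 and 5.19], our assumptions allow us to choose $P$ with $N_G(P)\le M$. The Frattini argument gives $YB=MN_{XE}(P)$, so $M$ is $\Gamma$-stable. Since $Q\trianglelefteq M$ is not central in $G$, we have $M<G$ and $Q\le P$. By Lemma 3,
$$C_X(P)\le L.\tag{5}$$

### The input from the McKay condition

We quote the following from [CS17, Theorems 4.1, 5.1 and 6.1]. For $n=2$ they are stated for a larger group $E$, and restrict to ours.

- **(I1)** Every $\Delta$-orbit in $\mathrm{Irr}_{\ell'}(G)$ contains a character $\chi$ that has stabilizer $\Delta_\chi E_\chi$ in $\Delta\rtimes E$ and extends to $GE_\chi$.
- **(I2)** Every $\Delta$-orbit in $\mathrm{Irr}_{\ell'}(M)$ contains a character $\psi$ that has stabilizer $\Delta_\psi E_\psi$ in $\Delta\rtimes E$ and extends to $B_\psi$.
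- **(I3)** There is a $YB$-equivariant bijection
$$\tilde\Omega:\mathrm{Irr}(X\mid\mathrm{Irr}_{\ell'}(G))\to\mathrm{Irr}(Y\mid\mathrm{Irr}_{\ell'}(M)).$$
It preserves the underlying character of $Z(X)$ and commutes with multiplication by $\mathrm{Irr}(\Delta)$.

We need one feature of the definition of $\tilde\Omega$ in [CS17, §6]. Let $\mathbf L^*=C_{\mathbf X^*}(\mathbf T^*)$ be dual to $\mathbf L$, where $\mathbf T^*$ is a Sylow $\Phi_d$-torus of the dual group $\mathbf X^*$.

- **(I4)** If $\tilde\psi=\tilde\Omega(\tilde\chi)$, there are a semisimple $s\in L^*$ and a unipotent character $\lambda$ of $C_{L^*}(s)$ with the following properties. The character $\tilde\psi$ lies over the character of $L$ with Jordan label $(s,\lambda)$. The character $\tilde\chi$ has Jordan label $(s,\nu)$, where $\nu$ is a constituent of $R^{C_{X^*}(s)}_{C_{L^*}(s)}\lambda$.

**Lemma 5.** *If $\tilde\psi=\tilde\Omega(\tilde\chi)$, then ${}^*R^X_L\tilde\chi=c\,\tilde\psi_L$ for some $c\in\mathbb Q$.*

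*Proof.* Jordan decomposition commutes up to sign with Lusztig induction in these groups, since it does so on Deligne–Lusztig characters. Let $(t,\kappa)$ label a constituent of ${}^*R^X_L\tilde\chi$. Then $t^g=s$ for some $g\in X^*$, and $\nu$ occurs in the Lusztig induction of $\kappa^g$ from $C_{L^*}(t)^g$ to $C_{X^*}(s)$.

The groups $C_{\mathbf L^*}(s)$ and $C_{\mathbf L^*}(t)^g$ are the centralizers in $C_{\mathbf X^*}(s)$ of its Sylow $\Phi_d$-tori $\mathbf T^*$ and $(\mathbf T^*)^g$. They are therefore minimal $d$-split Levi subgroups, so $\lambda$ and $\kappa^g$ are $d$-cuspidal. The $d$-cuspidal pair below a unipotent character is unique up to conjugacy [BMM, Theorem 3.2]. So we may choose $g$ such that
$$(C_{\mathbf L^*}(t),\kappa)^g=(C_{\mathbf L^*}(s),\lambda).$$
Then $g$ normalizes $\mathbf T^*$, which is the only Sylow $\Phi_d$-torus of $C_{\mathbf L^*}(s)$. Hence the characters labelled $(t,\kappa)$ and $(s,\lambda)$ are $Y$-conjugate.

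Thus ${}^*R^X_L\tilde\chi$ and $\tilde\psi_L$ have all their constituents in the same $Y$-orbit. Both are $Y$-invariant, so both are multiples of the orbit sum. ∎

### Step 1: the bijection

By Clifford theory and (I3), $\tilde\Omega$ matches the $\Delta$-orbits in $\mathrm{Irr}_{\ell'}(G)$ with those in $\mathrm{Irr}_{\ell'}(M)$, compatibly with $E$. From each $E$-orbit of matched pairs choose one pair, and in it choose $\chi$ and $\psi$ as in (I1) and (I2). Choose $\tilde\chi\in\mathrm{Irr}(X\mid\chi)$. Then $\tilde\psi=\tilde\Omega(\tilde\chi)$ lies over $\psi$.

Since $\Delta$ is cyclic, $\Delta_\chi$ is the common kernel of those $\delta\in\mathrm{Irr}(\Delta)$ with $\delta\tilde\chi=\tilde\chi$. The same holds for $\psi$, so $\Delta_\chi=\Delta_\psi$ by (I3). By (I1) and (I2), $E_\chi$ and $E_\psi$ are the stabilizers in $E$ of the two matched $\Delta$-orbits, so they are equal too.

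Thus $\chi$ and $\psi$ have the same stabilizer in $YB$. The rule $\Omega(\chi^y)=\psi^y$, for $y\in YB$, therefore defines a $\Gamma$-equivariant bijection. Good models can be transported by $\Gamma$, so it suffices to find one for each chosen pair $(\chi,\psi)$.

### Step 2: the model

We use a standard gluing fact.

*Let $A=KD$ with $K\trianglelefteq A$, and let $\Theta\in\mathrm{Irr}(K)$ be $A$-invariant. If $\Theta_{K\cap D}$ is irreducible and extends to $D$, then $\Theta$ extends to $A$.*

To see this, take representations $\rho$ of $K$ affording $\Theta$ and $\tau$ of $D$ that agree on $K\cap D$. For $y\in D$, Schur's lemma shows that a matrix intertwining $\rho$ with its $y$-conjugate is a multiple of $\tau(y)$. So $xy\mapsto\rho(x)\tau(y)$ is a representation of $A$.

Put $J=X_\chi$, so that $Y_\psi=Y\cap J$. Let $\theta\in\mathrm{Irr}(J\mid\chi)$ and $\theta'\in\mathrm{Irr}(Y_\psi\mid\psi)$ be the Clifford correspondents of $\tilde\chi$ and $\tilde\psi$. Since $\Delta$ is cyclic, they extend $\chi$ and $\psi$.

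For $\sigma\in E_\chi$ there is a unique $\delta_\sigma\in\mathrm{Irr}(J/G)$ with
$$\theta({}^\sigma g)=\delta_\sigma(g)\theta(g)\qquad(g\in J).\tag{6}$$
Let $b\in B\cap G\sigma$, and extend $\delta_\sigma$ to $\delta\in\mathrm{Irr}(\Delta)$. Inducing (6) gives $\tilde\chi({}^bg)=\delta(g)\tilde\chi(g)$. By (I3), $\tilde\psi$ satisfies the same identity. Taking Clifford correspondents over $\psi$ gives
$$\theta'({}^bg)=\delta_\sigma(g)\theta'(g)\qquad(g\in Y_\psi).\tag{7}$$

Let $U$ be the group of complex $|\Delta|$-th roots of unity, and put $K=J\times U$. Uniqueness in (6) gives $\delta_{\sigma\sigma'}(g)=\delta_\sigma({}^{\sigma'}g)\delta_{\sigma'}(g)$. So $E_\chi$ acts on $K$ by
$${}^\sigma(g,u)=({}^\sigma g,\ \delta_\sigma(g)^{-1}u).$$
Put $A=K\rtimes E_\chi$. This group induces $\mathrm{Aut}(G)_\chi$ on $G$, and $C_A(G)=Z(X)\times U$. It contains $GE_\chi$, because each $\delta_\sigma$ is trivial on $G$. With $K'=Y_\psi\times U$ and $H=MN_A(P)$, we have
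$$A=K\cdot GE_\chi,\quad K\cap GE_\chi=G,\qquad H=K'B_\psi,\quad K'\cap B_\psi=M.$$

By (6), the character $(g,u)\mapsto u\theta(g)$ of $K$ is $A$-invariant. By (7), the character $(g,u)\mapsto u\theta'(g)$ of $K'$ is $H$-invariant. By gluing, (I1) and (I2), they extend to characters $\alpha$ of $A$ and $\beta$ of $H$. These lie over the same character of $Z(X)\times U$ by (I3). So $(A,\alpha,\beta)$ is a model.

### Step 3: the model is good

Let $m=|X:J|$ and $x\in L\cap J$. The induction formula, with coset representatives in $Z_L$, gives $\tilde\psi(x)=m\theta'(x)$. By Proposition 4 and Lemma 5,
$$\theta(x)\equiv\tfrac1m({}^*R^X_L\tilde\chi)(x)=c\,\theta'(x).$$
At $x=1$ the left side is $\chi(1)\not\equiv0$. Dividing by that congruence gives $\theta^\natural(x)=\theta'^{\,\natural}(x)$.

Hence $\alpha^\natural=\beta^\natural$ on $(L\cap J)\times U$, which contains $C_K(P)$ by (5). Also $GC_A(G)\le K$, and $A/K\cong E_\chi$ is abelian. So the model is good, and Proposition 2 proves the theorem in the generic case.

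## 6. The remaining cases

By [CS17, Theorem A], every simple group $\mathrm{PSL}_n(v)$ satisfies the inductive McKay condition at every prime. Let $P_0$ be the image of $P$ in $G_0=\mathrm{SL}_n(v)$.

**Corollary 6.** *If every $\ell$-regular element of $C_X(P_0)$ is scalar, then the theorem holds for $S$ and $\ell$.*

*Proof.* We show that every model $(A,\alpha,\beta)$ is good. Let $K$ be the preimage in $A$ of $\mathrm{PGL}_n(v)\le\mathrm{Aut}(S)$. Then $GC_A(G)\le K$, and $A/K$ is abelian.

An $\ell$-regular element $x\in C_K(P)$ acts on $S$ as some $\ell$-regular $y\in X$. By (T), $y$ centralizes $P_0$, so $y$ is scalar. Thus $x\in C_A(G)$, and $\alpha^\natural(x)=\beta^\natural(x)$. By (1), this equality holds on all of $C_K(P)$. Now apply Proposition 2. ∎

The corollary applies in each of the following cases.

1. **$\ell=p$.** The group $P_0$ contains a regular unipotent element. A semisimple matrix commuting with such an element is scalar.

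2. **$n=\ell\in\{2,3\}$ and $\ell\mid v-1$.** Here $P_0\cap Z(G_0)\ne1$, so $P_0$ is non-abelian by (T). A non-abelian $\ell$-subgroup of $\mathrm{GL}_\ell(\overline{\mathbb F}_p)$ is irreducible, so its centralizer consists of scalars.

3. **$S$ is in (4) and $\ell\in\{2,3\}$.** After cases 1 and 2, the triples $(n,v,\ell)$ that remain are $(4,2,3)$, $(4,-2,3)$, $(6,-2,3)$ and $(4,-3,2)$. The group $L$ has order $3^2$, $3^4$, $3^6$ and $4^4$ respectively. Choosing $P_0\ge Q$, Lemma 3 shows that $C_X(P_0)\le L$ is an $\ell$-group.

There remain the eleven pairs with $S$ in (4) and $\ell\ge5$. The orders of the six groups are
$$2^33^2\cdot5,\quad 2^63^2\cdot5\cdot7,\quad 2^63^2\cdot5\cdot7,\quad 2^63^4\cdot5,\quad 2^73^6\cdot5\cdot7,\quad 2^{15}3^6\cdot5\cdot7\cdot11,$$
and their Schur multipliers are $\{2,3\}$-groups. So $|P|=\ell$. By [KS, Theorem 1.1], the inductive AM-condition holds for every block of $G$ with cyclic defect groups, which covers these pairs. This completes the proof of the theorem. ∎
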